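# Decoherence of Einstein-Podolsky-Rosen steering under arbitrary measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reservoir destroys the Einstein-Podolsky-Rosen (EPR) steering of a two-mode squeezed state after a finite time if only quadratures are measured. We show that this time is never the true lifetime. For every squeezing and every choice of reservoir temperatures and couplings, a nonlinear quadrature measurement still steers afterwards. When only the steering mode is damped, the lifetime is at least 26% longer at every temperature. We then study a Schrödinger cat entangled with a spin and coupled to a thermal reservoir. For a macroscopic cat we find the exact lifetime of steering in each direction, under arbitrary measurements. Both lifetimes tend to nonzero limits as the cat grows.

## I. Introduction

EPR steering is the form of nonlocality exhibited by the EPR paradox [1,2]. A system $B$ steers a system $A$ if the states prepared at $A$ by measurements at $B$ cannot be explained by local hidden states [3]. Its loss can be diagnosed in two ways. One can follow a chosen signature until it disappears, or one can ask when every measurement fails.

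Rosales-Zárate *et al.* [4] took the first route. For a two-mode squeezed state they found a sudden death of the variance signature, an effect later observed [5]. For a Schrödinger cat they found a signature that becomes rapidly more fragile as the cat grows.

Less is known about the second route. Non-Gaussian measurements can reveal steering of Gaussian states that quadratures miss [6–9]. The tests in those works use Fock-state or pseudospin observables, and their advantage is confined to limited parameter ranges. For symmetric states with strong squeezing or noise they do worse than quadratures, and Ref. [9] leaves open whether other measurements can do better. At zero temperature, steering survives any amount of loss [10], and related results hold for states with pure conditional states or of rank two [11]. These arguments rely on exactly vanishing probabilities, which thermal noise removes. For cats, steering has been demonstrated optically [12] and entanglement under thermal noise has been studied [13]. To our knowledge, no steering lifetime valid for all measurements has been derived.

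Here we treat both systems of Ref. [4] at nonzero temperature. In Section II we derive a relative-entropy steering inequality. It gives a closed-form criterion that lies strictly beyond the entire Gaussian boundary. In Section III we match steering inequalities with a hidden-state model for all generalized measurements (POVMs). This determines both lifetimes of a macroscopic cat.

## II. Steering of the two-mode squeezed state after sudden death

### A. Reservoir coupling

We start from a two-mode squeezed vacuum with squeezing $r>0$. Mode $a$ decays at rate $\gamma_a$ into a reservoir of occupation $n_a$, and likewise for mode $b$. Put $\eta_{a,b}=e^{-2\gamma_{a,b}t}$. With the vacuum variance equal to 1, the variances and the magnitude of the correlation are [4]

$$
V_A=\eta_a\cosh2r+(1-\eta_a)(2n_a+1),\qquad V_{AB}=\sqrt{\eta_a\eta_b}\,\sinh 2r ,
$$

with $V_B$ defined like $V_A$.

The same state can be prepared from a pure state $\sum_j\psi_j|j,j\rangle$, a two-mode squeezed vacuum of variance $V_A$, by sending only mode $B$ through a phase-insensitive Gaussian channel $\Lambda$ [8,14]. A phase rotation makes all $\psi_j>0$. The channel multiplies means by $\sqrt\tau$ and maps variances as $V\mapsto\tau V+Y$, where

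$$
\tau=\frac{V_{AB}^2}{V_A^2-1},\qquad Y=V_B-\tau V_A . \tag{1}
$$

It maps the vacuum to a thermal state with $N=(Y+\tau-1)/2$ photons.

The variance signature of Ref. [4] is

$$
EPR_{A|B}=V_A-\frac{V_{AB}^2}{V_B}=1+\frac{(V_A-1)(Y-\tau)}{V_B}. \tag{2}
$$

Thus Gaussian measurements steer if and only if $Y<\tau$ [3]. The state is entangled if and only if $Y<1+\tau$ [15].

### B. A relative-entropy steering inequality

A POVM $M$ at $B$ prepares the operator $\sigma_M(S)=\mathrm{Tr}_B[M(S)\rho]$ at $A$ when its outcome lies in a set $S$. A local hidden state (LHS) model consists of a measure $\mu$, positive operators $\rho_\lambda$, and a response probability $P_M(S|\lambda)$ for each $M$, such that

$$
\sigma_M(S)=\int P_M(S|\lambda)\,\rho_\lambda\,d\mu(\lambda). \tag{3}
$$

We say that $B$ steers $A$ if no model covers all POVMs. A channel on either system preserves the existence of a model. Steering therefore cannot revive, and its lifetime is well defined.

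Suppose a model exists. Fix a POVM $M$ and a unit vector $f=\sum_jf_j|j\rangle$ with $f_0\neq0$. Let $P_0$ and $P_f$ be the outcome distributions of $M$ in the states $\Lambda(|0\rangle\langle0|)$ and $\Lambda(|f\rangle\langle f|)$. We will bound their relative entropy $D(P_0\|P_f)$.

First let $f$ have finitely many Fock components. For complex $z$, define

$$
u_z=\sum_j\frac{\overline{f_jz^j}}{\psi_j}|j\rangle,\qquad Q_\lambda(z)=\langle u_z|\rho_\lambda|u_z\rangle,\qquad Q^0_\lambda=\frac{\langle0|\rho_\lambda|0\rangle}{\psi_0^2}.
$$

Projecting $A$ onto $u_z$ leaves the vector $\sum_jf_jz^j|j\rangle$ at the input of $\Lambda$. Hence $Q_\lambda(e^{i\varphi})$ and $Q_\lambda^0$ are probability densities with respect to $\mu$.

Let $M_\varphi=e^{i\varphi\hat n}Me^{-i\varphi\hat n}$. Since $\Lambda$ commutes with phase rotations, Eq. (3) gives

$$
P_f(S)=\int P_{M_\varphi}(S|\lambda)\,Q_\lambda(e^{i\varphi})\,d\mu,\qquad P_0(S)=\int P_{M_\varphi}(S|\lambda)\,Q^0_\lambda\,d\mu .
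$$

Relative entropy cannot increase under a common stochastic map. So, for every $\varphi$,

$$
D(P_0\|P_f)\le\int Q^0_\lambda\ln\frac{Q^0_\lambda}{Q_\lambda(e^{i\varphi})}\,d\mu . \tag{4}
$$

Now $Q_\lambda(z)=\|\rho_\lambda^{1/2}u_z\|^2$ is the squared norm of a vector-valued polynomial in $\bar z$. Its logarithm is therefore subharmonic, which gives Jensen's inequality

$$
\int_0^{2\pi}\ln Q_\lambda(e^{i\varphi})\frac{d\varphi}{2\pi}\ \ge\ \ln Q_\lambda(0)=\ln\big(|f_0|^2Q^0_\lambda\big).
$$

We average Eq. (4) over $\varphi$. The integrals may be exchanged because the integrand is bounded below by the integrable function $Q^0_\lambda-Q_\lambda(e^{i\varphi})$. The outcome is the steering inequality

$$
D(P_0\|P_f)\le-\ln|\langle0|f\rangle|^2 . \tag{5}
$$

It extends to every unit vector $f$ by truncation, since $D$ is lower semicontinuous.

Applying data processing to hidden states follows Zhu, Hayashi and Chen [16], whose criteria, like that of Ref. [17], involve second-order quantities such as the Fisher information. Equation (5) also holds for $f$ far from the vacuum, and the gain below comes from that regime. For coherent $f$ and homodyne detection, Eq. (5) reduces to the Gaussian condition $Y\ge\tau$.

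### C. Violating the inequality with thermal noise

We use the Donsker–Varadhan bound, valid for a real function $H$ of the outcome:

$$
D(P_0\|P_f)\ge\langle H\rangle_0-\ln\langle e^{H}\rangle_f . \tag{6}
$$

#### 1. Nonlinear quadrature

Let $[\hat x,\hat p]=i$, so that the vacuum variances of $\hat x$ and $\hat p$ are $1/2$. For $\chi>0$, let $B$ measure

$$
Z=\hat x+\chi\hat p^2=e^{i\chi\hat p^3/3}\,\hat x\,e^{-i\chi\hat p^3/3}.
$$

This is homodyne detection after a cubic phase gate. Measurements of this type have been implemented optically [18].

In the momentum representation,

$$
(e^{i\omega Z}\phi)(p)=e^{i\chi[p^3-(p-\omega)^3]/3}\phi(p-\omega)=e^{i\chi\omega^3/12}\,e^{i\chi\omega(p-\omega/2)^2}\phi(p-\omega).
$$

So $\langle e^{i\omega Z}\rangle$ equals $e^{i\chi\omega^3/12}$ times the average of $e^{i\omega(x+\chi p^2)}$ over the Wigner function.

Consider a Gaussian state with mean $(\bar x,0)$ and uncorrelated variances $V_x,V_p$. Its characteristic function for $Z$ is analytic near the origin. It therefore continues to the moment generating function up to the first singularity on the imaginary axis [19]. For $0<2\chi kV_p<1$,

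$$
\ln\langle e^{kZ}\rangle=k\bar x+\frac{k^2V_x}{2}-\frac{\chi k^3}{12}-\frac12\ln(1-2\chi kV_p). \tag{7}
$$

The term $-\chi k^3/12$ has no classical counterpart. It suppresses the upper tail of $Z$.

Take $f$ to be the squeezed state with variances $s/2$ and $1/(2s)$, displaced to $\langle\hat x\rangle=-m$. Then

$$
-\ln|\langle0|f\rangle|^2=\frac{m^2}{1+s}+\ln\frac{1+s}{2\sqrt s}.
$$

After the channel, $\bar x=-\sqrt\tau\,m$, $2V_x=\tau s+Y$ and $2V_p=\tau/s+Y$. We choose

$$
H=kZ,\qquad \chi=\beta/k,\qquad m=k\sqrt\tau\,(1+s)/2,
$$

with $\beta>0$ and $\beta(Y+\tau/s)<1$. Since $\langle Z\rangle_0\ge0$, Eqs. (6) and (7) give

$$
D(P_0\|P_f)+\ln|\langle0|f\rangle|^2\ \ge\ \frac{k^2}{4}\Big(\tau-Y+\frac\beta3\Big)+\frac12\ln\big[1-\beta(Y+\tau/s)\big]-\ln\frac{1+s}{2\sqrt s}. \tag{8}
$$

Suppose $Y(Y-\tau)<1/3$. We can then pick $\beta>0$ with $\beta>3(Y-\tau)$ and $\beta Y<1$. Next we pick $s$ so large that $\beta(Y+\tau/s)<1$. The right side of Eq. (8) is now positive for large $k$, which contradicts Eq. (5).

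#### 2. Displaced photon counting

Let $f$ be a coherent state of real amplitude $\xi$. Let $B$ displace by $-\sqrt\tau\xi$ and count photons. Then $P_f$ is geometric with ratio $N/(N+1)$, and $P_0$ has mean $N+\tau\xi^2$.

Take $H$ to be $\beta$ times the count, with $0<\beta<\ln(1+1/N)$. Equation (6) gives $D(P_0\|P_f)\ge\beta\tau\xi^2-O(1)$ as $\xi\to\infty$. The right side of Eq. (5) is $\xi^2$, so the inequality fails if $\beta\tau>1$.

The two calculations prove our first result.

> **Result 1.** For any squeezing, reservoir couplings and temperatures, $B$ steers $A$ whenever
> $$Y(Y-\tau)<\tfrac13\qquad\text{or}\qquad\tau\ln(1+1/N)>1 . \tag{9}$$

### D. Damping the steering system

For $\gamma_a=0$ we have $\tau=\eta_b$ and $Y=(1-\eta_b)\nu$, where $\nu=2n_b+1$. The variance signature dies when the loss $1-\eta_b$ reaches $1/(\nu+1)$. Entanglement dies at twice this loss.

The first condition in Eq. (9) is quadratic in the loss. It shows that steering persists while

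$$
1-\eta_b<\frac{\Gamma}{\nu+1},\qquad \Gamma=\frac12\left(1+\sqrt{\frac73+\frac4{3\nu}}\right)>1.26 . \tag{10}
$$

The time $t=-\ln\eta_b/(2\gamma_b)$ is a convex function of the loss and vanishes at zero loss. Hence the lifetime is at least $\Gamma$ times the Gaussian one, for every $r$ and every temperature. For $n_b=1$, the tolerated loss rises from $1/4$ to $1/3$, while entanglement ends at $1/2$.

The second condition is stronger for very cold reservoirs. Since $N\le n_b$, it gives a lifetime of at least $(2\gamma_b)^{-1}\ln\ln(1+1/n_b)$. This diverges as $n_b\to0$, in agreement with the zero-temperature result of Ref. [10].

### E. Damping the steered system, or both

For general couplings, Eq. (2) turns the first condition in Eq. (9) into

$$
EPR_{A|B}<1+\frac{V_A-1}{3YV_B}. \tag{11}
$$

The right side exceeds 1 at every finite $t>0$. So at each sudden-death point found in Ref. [4], the state is still steerable, and by continuity it remains so for a further interval.

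## III. Lifetime of the steering of a Schrödinger cat

### A. The cat in a heat bath

Up to a relabeling and a phase on the spin, the cat state of Ref. [4] is

$$
\big(|+\rangle|\alpha\rangle+|-\rangle|{-\alpha}\rangle\big)/\sqrt2 ,
$$

where $|\pm\rangle$ are the eigenstates of $\sigma_z$ and $\alpha>0$. The oscillator decays at rate $\gamma$ into a reservoir of fixed occupation $n>0$. We now write

$$
\tau=e^{-2\gamma t},\quad N=n(1-\tau),\quad q=\frac N{N+1},\quad d=\sqrt\tau\,\alpha,\quad w=(1-q)d,
$$

and $\theta=(1-q)q^{\hat n}$ for the thermal state.

The signature used in Ref. [4] requires $(1+2N)(1+2N-4\alpha^2\tau e^{-4\alpha^2})<1$. This forces $N<2\alpha^2e^{-4\alpha^2}$, so it survives only for an exponentially short time.

In the spin basis, the state at time $t$ is $\frac12\begin{pmatrix}\rho_+&C\\C^\dagger&\rho_-\end{pmatrix}$, with

$$
\rho_\pm=e^{-(1-q)d^2}e^{\pm w\hat a^\dagger}\theta\, e^{\pm w\hat a},\qquad C=e^{-2\alpha^2+(1-q)d^2}e^{w\hat a^\dagger}\theta\, e^{-w\hat a}. \tag{12}
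$$

The first formula is the normally ordered form of a displaced thermal state. The second follows by continuing the ket and bra amplitudes independently.

We need three rearrangements of Eq. (12).

**(i)** With $A_\pm=e^{-(1-q)d^2/2}e^{\pm w\hat a^\dagger}\theta^{1/2}$,

$$
\rho_\pm=A_\pm A_\pm^\dagger,\qquad C=\kappa_0A_+A_-^\dagger,\qquad \ln\kappa_0=-2\alpha^2[1-\tau(1-q)]. \tag{13}
$$

**(ii)** Let $\ell=w\sqrt{2/q}$. Then $e^{w\hat a^\dagger}\theta^{1/2}=\theta^{1/2}e^{\ell\hat a^\dagger/\sqrt2}$. Moving $\theta^{1/2}$ to the outside and combining exponentials gives, with $K=e^{-(1-q)d^2-\ell^2/4}$,

$$
\rho_\pm=K\,\theta^{1/2}e^{\pm\ell\hat x}\theta^{1/2},\qquad C=K\kappa\,\theta^{1/2}e^{-i\ell\hat p}\theta^{1/2}, \tag{14}
$$

$$
\ell^2=\frac{2\tau\alpha^2}{N(N+1)},\qquad \ln\kappa=\alpha^2\Big[\frac\tau N+\frac\tau{N+1}-2\Big]. \tag{15}
$$

**(iii)** For real $\zeta$, the displacement operator $\mathcal D(\zeta)=e^{-i\sqrt2\zeta\hat p}$ satisfies

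$$
\mathcal D(\zeta)\theta\mathcal D(\zeta)=e^{-(1+q)\zeta^2}e^{(1+q)\zeta\hat a^\dagger}\theta\, e^{-(1+q)\zeta\hat a}.
$$

Choosing $\zeta=w/(1+q)$ gives

$$
C=v\,\mathcal D(\zeta)\theta\mathcal D(\zeta),\qquad \ln v=-2\alpha^2\Big[1-\frac\tau{2N+1}\Big]. \tag{16}
$$

Thus $\|C\|_1=v$, and also $\int|\langle p|C|p\rangle|\,dp=v$.

### B. Steering signatures

Take two vectors $u_0,u_1$ of the steered system. For an outcome $y$, write

$$
p_i(y)=\langle u_i|\sigma_M(y)|u_i\rangle,\qquad c(y)=\langle u_0|\sigma_M(y)|u_1\rangle .
$$

For continuous outcomes these are densities, and sums over $y$ are integrals. Given an LHS model, put $m_i=\langle u_i|\rho_\lambda|u_i\rangle$. Positivity of $\rho_\lambda$ and the Cauchy–Schwarz inequality give, for any two measurements (the second one primed),

$$
\sum_y|c(y)|\ \le\ \int\sqrt{m_0m_1}\,d\mu\ \le\ \sum_y\sqrt{p_0'(y)p_1'(y)} . \tag{17}
$$

This comparison of coherence with populations is of the type used by Jones and Wiseman [20].

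### C. A hidden-state model for all measurements

We now construct a model for a steered qubit, with $u_0,u_1$ its basis vectors. The state need not be normalized. As in Barrett's model [21], some responses are chosen to produce the correlations and the rest follow a default distribution. Here the hidden states are spread over many scales of population imbalance.

Put $\underline p=\min(p_0,p_1)$. Suppose there are constants $h>0$ and $v_1,v_2,v_3$ such that every POVM satisfies

$$
|c|^2\le\frac{p_0p_1}{32},\qquad\sum_y\underline p\ge h,\qquad\sum_y\frac{|c|^k}{\underline p^{\,k-1}}\le v_k\quad(k=1,2,3). \tag{18}
$$

Terms with $c=0$ are omitted from the last sums. Suppose also that, for some integer $J\ge0$,

$$
v_1+8Jv_2+2^{6-J}v_3\le h/10 . \tag{19}
$$

We show that an LHS model then exists.

**Levels.** Assign to each outcome the integer $j(y)$ of least modulus for which

$$
2^{j}|c|\le p_0/4,\qquad 2^{-j}|c|\le p_1/4 .
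$$

Such an integer exists by the first condition in Eq. (18). If $|j(y)|\ge1$, minimality gives $|c|>2^{|j(y)|-3}\underline p$.

Let $L_j$ and $S_j$ be the sums of $|c|$ and of $c$ over the outcomes of level $j$. Then $|S_j|\le L_j\le b_{|j|}$, where

$$
b_0=v_1,\qquad b_j=2^{3-j}v_2\ \ (1\le j\le J),\qquad b_j=2^{6-2j}v_3\ \ (j>J).
$$

By Eq. (19), $\sum_{j\ge0}2^jb_j\le h/10$.

**Hidden states and responses.** For $j\in\mathbb Z$ and $\varphi\in[0,2\pi)$, use the hidden state

$$
\begin{pmatrix}2^j&e^{i\varphi}\\e^{-i\varphi}&2^{-j}\end{pmatrix}\quad\text{with weight}\quad 4b_{|j|}\frac{d\varphi}{2\pi}.
$$

Let $g(y)=\underline p(y)/\sum_{y'}\underline p(y')$, so that $g\le\underline p/h$. Define the response by

$$
4b_{|j|}P(y|j,\varphi)=2\delta_{j,j(y)}\big[|c|+\mathrm{Re}(e^{-i\varphi}c)\big]+\big[4b_{|j|}-2L_j-2\mathrm{Re}(e^{-i\varphi}S_j)\big]g(y).
$$

Both brackets are nonnegative, and the right side sums over $y$ to $4b_{|j|}$. So $P$ is a probability distribution.

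**Off-diagonal entries.** After averaging over $\varphi$ and summing over $j$, these states contribute $c(y)-Tg(y)$, where $T=\sum_yc(y)$. The number $T$ does not depend on the measurement, and $|T|\le b_0$. Add the hidden state $\begin{pmatrix}|T|&T\\\bar T&|T|\end{pmatrix}$ with response $g$. The off-diagonal entry is now exactly $c(y)$.

**Diagonal entries.** The upper entry produced so far is at most

$$
2^{j(y)+1}|c|+\Big(b_0+4\sum_{j\in\mathbb Z}2^jb_{|j|}\Big)g\ \le\ \frac{p_0}2+5g\sum_{j\ge0}2^jb_j\ \le\ p_0 .
$$

In the same way the lower entry is at most $p_1$. What remains is diagonal and nonnegative, and its sum over $y$ does not depend on the measurement. It is supplied by the two hidden states $|0\rangle\langle0|$ and $|1\rangle\langle1|$. This completes the model.

### D. Steering of the cat by the spin

#### 1. Before the threshold

In Eq. (17) take $u_i=\theta^{-1/2}\phi_i$, where $\phi_0,\phi_1$ are finite combinations of Fock states. By Eq. (14), the inequality then involves only matrix elements of $e^{\pm\ell\hat x}$ and $e^{\pm i\ell\hat p}$ between the $\phi_i$.

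These matrix elements are continuous on $L^2(\cosh(\ell x)\,dx)$, where Fock combinations are dense. We may therefore take $\phi_1$ to be a narrow normalized wave packet at $x=-\ell/2$, and $\phi_0=e^{-i\ell\hat p}\phi_1$ its translate to $x=\ell/2$.

A measurement of $\sigma_x$ makes the left side of Eq. (17) equal to $K\kappa/2$. A measurement of $\sigma_z$ makes the right side tend to $K$ as the packets narrow. Hence

$$
\kappa>2\quad\Longrightarrow\quad\text{the spin steers the cat.} \tag{20}
$$

#### 2. After the threshold

Equation (14) writes the state as an integral of two-qubit operators. Let $x_0=m+\ell/2$ and $x_1=m-\ell/2$. On the spin and an auxiliary qubit, define

$$
R_m=\frac12\sum_{i=0,1}e^{\ell x_i\sigma_z}\otimes|i\rangle\langle i|+\kappa\big(|+\rangle\langle-|\otimes|0\rangle\langle1|+\text{h.c.}\big).
$$

Replace $|i\rangle$ by the normalizable vector $\theta^{1/2}|x_i\rangle$ and integrate with weight $K\,dm/2$. This reproduces the state, because each position occurs once as $x_0$ and once as $x_1$.

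Linear maps on the steered system, and integration, preserve Eq. (3). So it suffices to give a model for each $R_m$. By symmetry we may take $m\ge0$.

After rescaling $|0\rangle$ and $|1\rangle$, a spin effect with matrix elements $M_{\pm\pm}$ gives

$$
p_0=M_{++}+e^{-2\ell m-\ell^2}M_{--},\qquad p_1=M_{++}+e^{-2\ell m+\ell^2}M_{--},\qquad c=2\kappa e^{-\ell m}M_{-+}.
$$

We have $|M_{-+}|^2\le M_{++}M_{--}$ and $\sum_yM_{++}=\sum_yM_{--}=1$. It follows that $|c|^2\le4\kappa^2p_0p_1$, $\underline p\ge M_{++}$ and $|c|\le\kappa e^{\ell^2/2}\underline p$. We can therefore use

$$
h=1,\qquad v_1=2\kappa,\qquad v_2=4\kappa^2,\qquad v_3=4\kappa^3e^{\ell^2/2}.
$$

With $J=\lceil\ell^2\rceil$, the left side of Eq. (19) is at most $2\kappa+32(1+\ell^2)\kappa^2+256\kappa^3$. If $\kappa\le1/(40\sqrt{1+\ell^2})$, this is at most $0.074$, and the first condition in Eq. (18) also holds. Hence

$$
\kappa\le\frac1{40\sqrt{1+\ell^2}}\quad\Longrightarrow\quad\text{no spin measurements steer the cat.} \tag{21}
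$$

The bracket in Eq. (15) decreases in $t$ with nonzero derivative. It vanishes when $2n(n+1)(1-\tau)^2=\tau$, and near that time $\ell^2=O(\alpha^2)$. Equations (20) and (21) therefore locate the lifetime.

> **Result 2.** For fixed $n>0$ and $\alpha\to\infty$, the steering of the cat by the spin, under arbitrary measurements, has lifetime $t_{\rm cat}+O(\alpha^{-2}\ln\alpha)$, where
> $$t_{\rm cat}=\frac1\gamma\,\mathrm{arcoth}\sqrt{1+8n(n+1)} . \tag{22}$$

Two spin settings already attain this limit.

### E. Steering of the spin by the cat

The oscillator is now measured. Dropping the overall factor $1/2$, we have $p_0=\mathrm{Tr}\,\rho_+M(y)$, $p_1=\mathrm{Tr}\,\rho_-M(y)$ and $c=\mathrm{Tr}\,CM(y)$.

Since $\theta^{1/2}$ is proportional to a thermal state of ratio $\sqrt q$, a Gaussian overlap gives

$$
\epsilon:=\mathrm{Tr}\,\rho_+^{1/2}\rho_-^{1/2}=\exp\Big(-4d^2\,\frac{1-\sqrt q}{1+\sqrt q}\Big).
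$$

The decisive quantity is the ratio

$$
\delta:=\frac v\epsilon=e^{2\alpha^2[\tau\Phi(N)-1]},\qquad \Phi(N)=\frac1{2N+1}+2\big(\sqrt{N+1}-\sqrt N\big)^2 . \tag{23}
$$

The function $\tau\Phi(N)$ decreases from 3 to 0, with nonzero derivative for $t>0$. Let $t_{\rm spin}$ be the time at which it equals 1. Since $\Phi$ is decreasing and $\Phi(1)<1$, we have $0<N<1$ near $t_{\rm spin}$.

#### 1. Before the threshold

For positive trace-class operators $A$ and $B$, the Powers–Størmer inequality [22] states that

$$
\min_{0\le E\le1}\mathrm{Tr}[A(1-E)+BE]\le\mathrm{Tr}\,A^{1/2}B^{1/2}.
$$

Apply it to $e^{-\xi}\rho_+$ and $e^{\xi}\rho_-$ for real $\xi$. An LHS model must reproduce the optimal measurement $\{E,1-E\}$, so

$$
\int\min(e^{-\xi}m_0,e^{\xi}m_1)\,d\mu\le\min(\epsilon,e^{-|\xi|}).
$$

The second bound uses $\int m_i\,d\mu=1$.

Integrating over $\xi$ gives $2\int\sqrt{m_0m_1}\,d\mu\le2\epsilon[1+\ln(1/\epsilon)]$. By Eq. (16), homodyne detection of $\hat p$ makes the left side of Eq. (17) equal to $v$. Hence

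$$
\delta>1+\ln(1/\epsilon)\quad\Longrightarrow\quad\text{the cat steers the spin.} \tag{24}
$$

#### 2. After the threshold

We evaluate the constants in Eq. (18) for $t$ near $t_{\rm spin}$.

Equation (16) allows $v_1=v$. Equation (13) gives $|c|^2\le\kappa_0^2p_0p_1$, which allows $v_2=2\kappa_0^2$.

The states $\rho_\pm$ have Gaussian $P$ functions $\mathcal P_\pm$ of variance $N$, centered at $\pm d$. Data processing gives

$$
\sum_y\frac{p_0^2}{p_1}\le\int\frac{\mathcal P_+^2}{\mathcal P_-}=e^{8d^2/N}.
$$

By Cauchy–Schwarz, $\sum_yp_0^{3/2}p_1^{-1/2}\le e^{4d^2/N}$, and likewise with the indices exchanged. This allows $v_3=2\kappa_0^3e^{4d^2/N}$.

For $h$ we use the bound of Nussbaum and Szkoła [23]. For two states with eigenvalues $\lambda_k,\lambda_l'$ and eigenvectors $e_k,e_l'$, every measurement obeys

$$
\sum_y\underline p\ge\frac12\sum_{k,l}\min(\lambda_k,\lambda_l')\,|\langle e_k|e_l'\rangle|^2 .
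$$

Here the eigenvectors are displaced Fock states. Keep only the terms $k=l$ and sum them with the Hille–Hardy formula for the Laguerre polynomials $\mathcal L_k$. This allows

$$
h=\frac{1-q}2\,e^{-4d^2}\sum_kq^k\mathcal L_k(4d^2)^2=\frac\epsilon2\,e^{-z}I_0(z),\qquad z=\frac{8d^2\sqrt q}{1-q}.
$$

Since $e^{-z}I_0(z)\sim(2\pi z)^{-1/2}$, the constant $h$ is of order $\epsilon/\alpha$.

Next, Eqs. (13) and (23) show that $\kappa_0^2\le\epsilon\delta^2$ provided

$$
1-q\le\frac{1-q}{1+q}+\frac{1-\sqrt q}{1+\sqrt q}.
$$

This is equivalent to $q^2+2q^{3/2}\le1$. It holds for $q\le1/2$, that is, for $N\le1$.

Take $J=\lceil6d^2/N\rceil=O(\alpha^2)$, so that $2^{-J}e^{4d^2/N}\le1$. If $\delta\le\alpha^{-2}$, the left side of Eq. (19) is at most

$$
\epsilon\big[\delta+(16J+128)\delta^2\big]=O(\epsilon/\alpha^2).
$$

For large $\alpha$ this is below $h/10$, and $\kappa_0^2\le1/32$ as well. The model of Section III.C therefore applies. Together with Eq. (24), where $\ln(1/\epsilon)=O(\alpha^2)$, this gives the second lifetime.

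> **Result 3.** For fixed $n>0$ and $\alpha\to\infty$, the steering of the spin by the cat, under arbitrary measurements, has lifetime $t_{\rm spin}+O(\alpha^{-2}\ln\alpha)$. Here $t_{\rm spin}$ is the unique solution of
> $$e^{2\gamma t}=\Phi\big(n(1-e^{-2\gamma t})\big). \tag{25}$$

As $n\to0$, $t_{\rm spin}\to\ln3/(2\gamma)$. At exactly $n=0$ the state has rank two and stays steerable at all times [11]. The cold limit and the macroscopic limit therefore do not commute.

### F. Comparing with the decoherence of entanglement

Take the partial transpose of the state on the spin, and restrict it to the vectors $|+\rangle u_1$ and $|-\rangle u_0$ of Section III.D. For narrow packets its determinant is proportional to $e^{-\ell^2}-\kappa^2$.

By Eq. (15), this is negative exactly when $\tau>N$. For $\tau\le N$ the reservoir breaks all entanglement [15]. So, for every $\alpha$, entanglement lasts until

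$$
t_E=\gamma^{-1}\,\mathrm{arcoth}(2n+1).
$$

The elementary inequalities

$$
\Phi(N)<\frac1{\sqrt{N(N+1)}}<\frac{2N+1}{2N(N+1)}<\frac1N
$$

show that $t_{\rm spin}<t_{\rm cat}<t_E$. At any fixed time other than these three, a sufficiently large cat is in one of four regimes.

| Time | Correlations under arbitrary measurements |
|---|---|
| $t<t_{\rm spin}$ | Steerable in both directions |
| $t_{\rm spin}<t<t_{\rm cat}$ | The spin steers the cat, but not conversely |
| $t_{\rm cat}<t<t_E$ | Entangled, but unsteerable in both directions |
| $t>t_E$ | Separable |

## IV. Conclusion

The sudden death of the variance signature does not mark the end of steering for a two-mode squeezed state. Nonlinear quadratures steer strictly beyond the Gaussian boundary, at every squeezing and temperature. When only the steering mode is damped, they extend the lifetime by at least 26%. Result 1 is a sufficient condition, and we have not determined the exact lifetime for this state.

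For the macroscopic cat, the bounds from steering inequalities and from hidden-state models meet. The resulting lifetimes depend only on the reservoir, although the signature of Ref. [4] vanishes in a time exponentially short in $\alpha^2$. The violations that certify steering at late times involve rare events, and for the cat they are exponentially small in $\alpha^2$. A larger cat therefore makes steering harder to observe, but does not drive its lifetime to zero.

## References

[1] A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. **47**, 777 (1935).

[2] M. D. Reid, Phys. Rev. A **40**, 913 (1989).

[3] H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

[4] L. Rosales-Zárate, R. Y. Teh, S. Kiesewetter, A. Brolis, K. Ng and M. D. Reid, arXiv:1508.06383.

[5] X. Deng, Y. Liu, M. Wang, X. Su and K. Peng, arXiv:2105.06065.

[6] S. Wollmann, N. Walk, A. J. Bennet, H. M. Wiseman and G. J. Pryde, arXiv:1511.01231.

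[7] S.-W. Ji, J. Lee, J. Park and H. Nha, arXiv:1511.02649.

[8] Y. Xiang, B. Xu, L. Mišta Jr., T. Tufarelli, Q. He and G. Adesso, arXiv:1707.07192.

[9] E. Benech, A. Auyuanet and A. Lezama, arXiv:2103.10418.

[10] M. Mehboudi, F. Rezaeinia and S. Rahimi-Keshari, arXiv:2411.05920.

[11] Q.-C. Song and J. Bae, arXiv:2605.18243; Y.-X. Zhang and J.-L. Chen, arXiv:2605.21245 and arXiv:2606.08189.

[12] A. Cavaillès *et al.*, arXiv:1811.00036.

[13] K. Kreis and P. van Loock, Phys. Rev. A **85**, 032307 (2012).

[14] S. Pirandola, G. Spedalieri, S. L. Braunstein, N. J. Cerf and S. Lloyd, Phys. Rev. Lett. **113**, 140405 (2014).

[15] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000); A. S. Holevo, Probl. Inf. Transm. **44**, 171 (2008).

[16] H. Zhu, M. Hayashi and L. Chen, arXiv:1510.04711; H. Zhu, Sci. Rep. **5**, 14317 (2015).

[17] B. Yadin, M. Fadel and M. Gessner, Nat. Commun. **12**, 2410 (2021).

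[18] A. Sakaguchi *et al.*, Nat. Commun. **14**, 3817 (2023).

[19] E. Lukacs, *Characteristic Functions*, 2nd ed. (Griffin, 1970), Ch. 7.

[20] S. J. Jones and H. M. Wiseman, Phys. Rev. A **84**, 012110 (2011).

[21] J. Barrett, Phys. Rev. A **65**, 042302 (2002).

[22] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

[23] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).
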